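\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[A boundedness theorem]{A boundedness theorem for log canonical places of complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
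\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ru}[1]{\lceil{#1}\rceil}
\newcommand{\rd}[1]{\lfloor{#1}\rfloor}
\newcommand{\agl}[1]{\langle{#1}\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\begin{abstract}
We prove that the order of an effective divisor supported on a bounded complement attains its minimum, among the lc places over a point, at a divisor of bounded Mather log discrepancy. We apply this to minimal log discrepancies computed by potential lc places. For them we obtain, in every dimension, the uniform boundedness of computing divisors, the ACC, and the rationality of accumulation points.
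\end{abstract}

\maketitle

\section{Introduction}
The minimal log discrepancy is an infimum over all divisors centred at a point. Much of its difficulty comes from the lack of control on a divisor which attains the infimum. Musta\c{t}\u{a} and Nakamura \cite{MN18} conjectured a bound for such a divisor on a fixed germ, and Han and Luo \cite{HL23} proposed that the bound should not depend on the germ.

\begin{conjecture}\label{cnj:bound}
Fix $n\in\bN$ and a subset $I\subset[0,1]$ satisfying the descending chain condition \textup{(}DCC\textup{)}. Then there exists $c$ such that if $P\in(X,B)$ is a germ of an lc pair of dimension $n$ with coefficients in $I$ and $K_X$ is $\bQ$-Cartier, then $\mld_P(X,B)$ is computed by a divisor $E$ with $a_E(X)\le c$.
\end{conjecture}

It is known for surfaces \cite{HL23}. We study the same problem among the lc places of a complement, where a stronger bound turns out to hold. Recall that the \textit{Mather log discrepancy} $\hat{a}_E(X)$ is one plus the least order along $E$ of a form $df_1\wedge\cdots\wedge df_n$ with $f_i\in\cO_{X,P}$. It satisfies $a_E(X)\le\hat{a}_E(X)$.

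\begin{theorem}\label{thm:bound}
Fix $n,r\in\bN$. Then there exists $c$ with the following property. Let $P\in(X,C)$ be a germ of an lc pair on a klt variety of dimension $n$ such that $r(K_X+C)\sim0$ and $P$ is an lc centre. Let $D$ be an effective $\bR$-Cartier $\bR$-divisor supported on $C$ with at most $r$ distinct coefficients. Then the minimum of $\ord_ED$ over the lc places $E$ of $(X,C)$ with centre $P$ is attained by some $E$ with $\hat{a}_E(X)\le c$.
\end{theorem}

No bound is assumed on the index, the multiplicity or the local volume of $X$. Already the case $D=0$ shows that the minimal Mather log discrepancy of a klt singularity is bounded in terms of the dimension (Corollary \ref{cor:mather}).

The lc places are the primitive lattice points of a cone complex, the skeleton, and we develop a geometry of numbers on it. The first ingredient is a convexity theorem, by which any finitely many lattice points of the skeleton lie in the image of a single convex cone whose lattice points again give lc places (Theorem \ref{thm:convex}). The second is a dichotomy derived from theorems of Birkar \cite{B21}, \cite{B23}. At a rational point of the skeleton, either there are many functions of small order, or there is a balanced family of short lattice directions (Corollary \ref{cor:move}). If the Mather log discrepancy were unbounded, then these directions would lead arbitrarily far from a minimiser, and Diophantine approximation in a convex cone would produce a better one.

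Our motivation is Shokurov's conjecture \cite{Sh88} on the ascending chain condition (ACC) for minimal log discrepancies. By \cite{Sh04} and the recent proof of the lower semi-continuity by Landi \cite{La26}, it implies the termination of flips. One also expects that the accumulation points of minimal log discrepancies are rational when the coefficients and their limits are. A divisor $E$ is a \textit{potential lc place} of $(X,B)$ if it is an lc place of an lc pair $(X,B^+)$ with $B^+\ge B$. Koll\'ar components, toric divisors over toric pairs and divisors computing lc thresholds are examples.

\begin{theorem}\label{thm:mld}
Fix $n\in\bN$ and a subset $I\subset[0,1]$ satisfying the DCC. Consider all germs $P\in(X,B)$ of lc pairs of dimension $n$ with coefficients in $I$ such that $\mld_P(X,B)$ is computed by a potential lc place.
\begin{enumerate}
\item
Conjecture \textup{\ref{cnj:bound}} holds for these germs.
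\item
Their minimal log discrepancies satisfy the ACC.
\item
If the closure of $I$ lies in $\bQ$, then every accumulation point of their minimal log discrepancies is rational.
\end{enumerate}
\end{theorem}

The hypothesis on the computing divisor can be dropped for small values.

\begin{corollary}\label{cor:small}
There exists $\varepsilon>0$ depending only on $n$ and $I$ such that the conclusions of Theorem \textup{\ref{thm:mld}} hold for all germs of lc pairs of dimension $n$ with coefficients in $I$ and $\mld_P(X,B)\le\varepsilon$.
\end{corollary}

The ACC is known for surfaces \cite{Al93}, for toric pairs \cite{Am06}, \cite{Bo97} and on non-singular $3$-folds \cite{K15}, \cite{K23}. The works closest to Theorem \ref{thm:mld} are that of Han, Liu and Shokurov \cite{HLS} on exceptional singularities and that of Moraga \cite{Mo23} on small minimal log discrepancies in regularity one. They concern skeleta of dimension at most two, whereas ours is of arbitrary dimension. We do not settle Conjecture \ref{cnj:bound} or the ACC conjecture in general. Indeed, the bound on the Mather log discrepancy fails for an arbitrary minimal log discrepancy (Remark \ref{rmk:fail}).

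Several ideas are borrowed. The use of a degeneration of higher rank to treat all lc places simultaneously is that of Blum and Liu \cite{BL26}, and our theta functions are a local form of the tropical functions there, named after those in \cite{GHKK}. The approximation argument is modelled on the toric case \cite{Bo97} and on Shokurov's rationality arguments, as in \cite{BCHM}. Ultraproducts were brought into the subject by de Fernex and Musta\c{t}\u{a} \cite{dFM09}.

The paper is organised as follows. Section \ref{sec:sing} introduces the skeleton. We prove its convexity in Section \ref{sec:convex} and the dichotomy in Section \ref{sec:curve}. Section \ref{sec:lattice} studies the lattice points around a minimiser. Theorem \ref{thm:bound} and a description of the limit of the minima are obtained in Section \ref{sec:cases}, and they are applied to minimal log discrepancies in Section \ref{sec:mld}. The appendix fixes the language of ultraproducts.

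We work over an algebraically closed field $k$ of characteristic zero.

\section{Singularities}\label{sec:sing}
We use the standard terminology of \cite{Kl13}. A \textit{germ} is taken at a closed point. The log discrepancy of a divisor $E$ over a pair $(X,B)$ is written $a_E(X,B)$, and $\mld_P(X,B)$ is its infimum over all $E$ with centre $P$. An \textit{lc place} of an lc pair is a divisor of log discrepancy zero.

Until the end of Section \ref{sec:cases}, $P\in(X,C)$ and $D$ are as in Theorem \ref{thm:bound}, with $n\ge2$. We rescale $D$ so that $D\le C$, and write $d_j$ for its non-zero coefficients. We set $R=\cO_{X,P}$ with maximal ideal $\fm$, and fix a generator $\varpi$ of $\cO_X(r(K_X+C))$.

On a log resolution of $(X,C)$, the monomial valuations along the strata of the union of lc places form a cone complex. The \textit{skeleton} $\Sigma$ is its open subset consisting of the valuations with centre $P$. It does not depend on the resolution and has pure dimension, say $\rho$, by \cite[Theorem 4.40]{Kl13} and \cite[Proposition 11]{dFKX}. A point $w\in\Sigma$ is \textit{integral} if it is $\bZ$-valued, that is, a positive integral multiple of $\ord_E$ for an lc place $E$. It is \textit{rational} if $qw$ is integral for a positive integer $q$, and the least such $q$ is its \textit{height}. It is \textit{generic} if it has rational rank $\rho$. We set $A(w):=w(D)$.

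A \textit{cell} is a cone $\sigma\simeq\bR_{\ge0}^\rho$ of this complex, on some log resolution, contained in $\Sigma\cup\{0\}$. We write $N$ for its lattice and $M$ for the dual lattice. The function $A$ is linear on $\sigma$. For $0\ne g\in R$, the function $w\mapsto w(g)$ on $\sigma$ is the minimum of finitely many elements of $M$. A cell is \textit{adapted} to a function if the function is linear on it. A \textit{tangent vector} $z$ at $p\in\Sigma$ is the germ of a path $p+\tau z$, $\tau\ge0$, in a cell, and $z(g)$ denotes the derivative of $w(g)$ along it. By subdivision, every such germ lies in a cell adapted to any finitely many $g$.

We write $w\le w'$ if $w(g)\le w'(g)$ for all $g\in R$. The set of $w'$ with $K^{-1}w\le w'\le Kw$ is compact, because $X$ is klt. By Izumi's theorem in the form of \cite{BFJ14}, on a compact subset of $\Sigma$ the values and slopes of the function $w\mapsto w(g)$ are bounded linearly in terms of its value at one point. In particular, if that value is bounded, then only finitely many such functions occur on the compact set.

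For a rational point $w$, we say that elements of $\fm$ are \textit{independent} at $w$ if their initial forms in the graded ring of $w$ are algebraically independent. We set
\begin{align*}
d(w):=\min\{\max_iw(f_i)\mid f_1,\ldots,f_n\in\fm\ \textrm{independent at}\ w\},
\end{align*}
and $J(f_1,\ldots,f_n):=(df_1\wedge\cdots\wedge df_n)^{\otimes r}/\varpi\in R$. If $w$ is a multiple of $\ord_E$, then the $df_i/f_i$ belong to the module of logarithmic $1$-forms at the generic point of $E$, and they are part of a basis when the $f_i$ are independent. Hence $w(J(f))\ge r\sum_iw(f_i)$, with equality for independent $f_i$, and $\hat{a}_E(X)\le nd(\ord_E)$.

\begin{lemma}\label{lem:jacobian}
There exists $c_0$ depending only on $n$ and $r$ such that for algebraically independent $h_1,\ldots,h_n\in\fm$ with $J=J(h)$, one has a set $\cG\ni J$ of at most $c_0$ non-zero elements of $\fm$ as follows.
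\begin{enumerate}
\item
If $w\in\Sigma$ is rational, then the $g\in\cG$ with $w(g)\le c_0w(J)$ include $n$ elements independent at $w$. In particular, $d(w)\le c_0w(J)$.
\item
If $w\in\Sigma$ lies in a cell adapted to $\cG$, then the linear functions defined by the $g\in\cG$ with $w(g)\le c_0w(J)$ span $M_\bR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w=\ord_E$ and $f_1,\ldots,f_n\in\fm$ with $J(f)\ne0$. We claim that the initial form of $J(f)$ is transcendental over those of $f_1,\ldots,f_{n-1}$. Adjoin a root $t$ of $f_1$ with $w(t)=1$. The completions of $k(f_1,\ldots,f_{n-1},t)\subset k(X)(t)$ are written $F'((t))\subset F((t))$, where $F$ is finite over $k(E)$ and of transcendence degree one over $F'$. Let $y$ be the first coefficient in the expansion of $f_n$ transcendental over $F'$, and $\bar{J}\in F$ the leading coefficient of $J(f)$. The residue of $\varpi$ along $E$ is $(\beta\wedge dy)^{\otimes r}/\bar{J}$ for a top form $\beta$ of $F'$. If $\bar{J}$ were algebraic over $F'$, then this would have a pole of order greater than $r$ along a divisor over $y=\infty$. This contradicts the log canonicity of the pair induced on $E$, and the claim follows.

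Set $f_1=h_1$, and suppose that $f_1,\ldots,f_j$ are independent at $w$ with $j<n$. Extend the $df_i/f_i$ to a basis of logarithmic $1$-forms, and apply the Laplace expansion to the matrix of the $dh_i/h_i$. We find $n-j$ members $h_I$ of $h$ such that $f_{j+1}:=J(f_1,\ldots,f_j,h_I)$ satisfies $w(f_{j+1})\le w(J)+r\sum_{i\le j}w(f_i)$. By the claim, $f_1,\ldots,f_{j+1}$ are independent. Thus (i) holds for the set $\cG$ of $J$ and all non-zero elements obtained by this recursion with any choices of $I$.

At a rational interior point of an adapted cell, the initial form of $g\in\cG$ is a monomial times a function on the stratum, which has dimension $n-\rho$. Hence (ii) follows from (i) applied to such points tending to $w$.
\end{proof}

\section{The convexity of the skeleton}\label{sec:convex}
\subsection{A degeneration}
Let $w_i=\ord_{E_i}\in\Sigma$, $1\le i\le s$, be distinct. We consider
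\begin{align*}
\cR=\bigoplus_{a\in\bZ^s}\{g\in R\mid w_i(g)\ge a_i\ \textrm{for all}\ i\}\,u^{-a}\subset R[u_1^{\pm1},\ldots,u_s^{\pm1}].
\end{align*}
The $E_i$ have log discrepancy less than one for the klt pair $(X,(1-\epsilon)C)$ with small $\epsilon$. By \cite{BCHM}, they are extracted by a model of Fano type over $X$ and $\cR$ is finitely generated over $R$. Set $\cX=\Spec\cR$, $H_i=\Div u_i$ and $\cX_0=\bigcap_iH_i$, and let $\cC$ be the closure of $C\times\mathbb{G}_m^s$.

\begin{lemma}\label{lem:degeneration}
The pair $(\cX,\cC+\sum_iH_i)$ is lc. Every scheme-theoretic intersection of its lc centres is reduced, and any $j$ of the $H_i$ meet in pure codimension $j$.
\end{lemma}

\begin{proof}
The ring $\cR$ is the intersection of $R[u^{\pm1}]$ with the valuation rings of the Gauss extensions of $w_i$ which give $u_j$ the weight $\delta_{ij}$. Thus $\cX$ is normal and $H_i$ is the prime divisor of this extension. The form $\varpi\otimes(\bigwedge_idu_i/u_i)^{\otimes r}$ has divisor $-r(\cC+\sum_iH_i)$. A torus-invariant divisorial valuation is a Gauss extension of a valuation $w$ of $k(X)$, and its log discrepancy for this form is that of $w$ for $(X,C)$. This proves the log canonicity.

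An intersection of lc centres is a union of lc centres, and any union of lc centres is seminormal \cite{Am11}. Two reduced closed subschemes with seminormal union have reduced intersection, whence the second assertion. The last is \cite[Theorem 18.22]{Kl92} at the generic points of the intersection.
\end{proof}

Let $Z$ be a component of $\cX_0$, and $M_Z\subset\bZ^s$ the group of degrees of homogeneous rational functions on $Z$, where $gu^{-a}$ has degree $a$. At the generic point of $Z$, the $u_i$ form a regular system of parameters and $\cC$ is empty. For $0\ne\lambda\in\bR_{\ge0}^s$, the monomial valuation with weights $\lambda$ there is torus-invariant and of log discrepancy zero, so it restricts to a point $w_\lambda\in\Sigma$. The $i$-th unit vector gives $w_i$. One has
\begin{align}\label{eqn:newton}
w_\lambda(g)=\min_a\agl{\lambda,a},
\end{align}
where $a$ runs over the vertices of the Newton polyhedron of $g$. These vertices belong to $M_Z$, since the coefficient of $u^a$ is a homogeneous function of degree $a$ on $Z$. Conversely, $w_\lambda(g)=\agl{\lambda,a}$ if $gu^{-a}\in\cR$ does not vanish on $Z$. Taking a general $\lambda$, we see that $M_Z$ has rank at most $\rho$. If $\Div g$ is supported on $C$, then $g$ is a unit times a monomial in $u$, and (\ref{eqn:newton}) is linear.

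\subsection{Theta functions}
For a function $\theta$ on $\Sigma$, we write $w(\theta)$ for its value at $w$. Whenever a cell is used, we choose a generic point $\xi$ in it and let $m(g)$, $m(\theta)\in M$ and $m(D)\in M_\bR$ denote the linear functions which agree near $\xi$ with $w(g)$, $w(\theta)$ and $A(w)$. The semigroup $\Gamma=\{m(g)\mid0\ne g\in R\}$ generates the group $M$. We let $\omega\subset M_\bR$ be the convex cone spanned by $\Gamma$.

\begin{theorem}\label{thm:convex}
There exists a set $\Theta$ of functions on $\Sigma$, called theta functions, with the following properties for every generic $\xi$.
\begin{enumerate}
\item
Each $\theta\in\Theta$ takes integral values at integral points. On a compact subset of $\Sigma$, it equals $w\mapsto w(g)/j$ for some $g\in R$ and positive integer $j$.
\item
The map $\theta\mapsto m(\theta)$ is a bijection $\Theta\to\omega\cap M$. Its inverse $m\mapsto\theta_m$ satisfies $w(g)\le w(\theta_{m(g)})$. The function $\psi_w(m):=w(\theta_m)$ is homogeneous and superadditive in $m$. For rational $w$, it extends to a concave and locally piecewise linear function on the interior of $\omega$.
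\item
Let $p_1,\ldots,p_l\in\Sigma$ be rational, and suppose that on some open subcone of $\omega$, each $\psi_{p_i}$ equals a linear function $\tilde{p}_i\in N_\bR$. Then $q\tilde{p}_i\in N$ whenever $qp_i$ is integral. There exists a map $y\mapsto[y]\in\Sigma$, defined for non-zero $y$ in the convex cone spanned by the $\tilde{p}_i$, such that
\begin{align*}
[\tilde{p}_i]=p_i,\qquad\psi_{[y]}\le y,\qquad A([y])=\agl{y,m(D)},
\end{align*}
and such that $y\mapsto[y](g)$ is the minimum of finitely many elements of $M$ for each $0\ne g\in R$. In particular, $[y]$ is integral for $y\in N$.
\end{enumerate}
\end{theorem}

We call the map in (iii) a \textit{chart}.

\begin{proof}
For $m\in\Gamma$, define $w(\theta_m)=\max\{w(g)\mid m(g)=m\}$. It is superadditive in $m$. Fix a finite subset $\Gamma_0$ of $\Gamma$ generating $M$. Take a cell $\sigma\ni\xi$ so narrow that for $m\in\Gamma_0$ and $0\ne w\in\sigma$, one has $w(g)=\agl{w,m}$ if $m(g)=m$, and $w(g)>\agl{w,m}$ if $\xi(g)>\agl{\xi,m}$. We form $\cX$ from the generators $w_1,\ldots,w_\rho$ of $\sigma$ and any further $w_{\rho+1},\ldots,w_s$, and identify $M$ with the first factor of $\bZ^s=\bZ^\rho\times\bZ^{s-\rho}$.

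By Lemma \ref{lem:degeneration}, the $u_i$ with $i>\rho$ are not zero-divisors on $\cY=H_1\cap\cdots\cap H_\rho$. Hence for $m\in\Gamma_0$, an element $gu^{-(m,b)}\in\cR$ vanishes on $\cY$ if $\xi(g)>\agl{\xi,m}$. Write $\xi=\sum_{i\le\rho}\xi_iw_i$. The Gauss extension of $\xi$ with weights $(\xi_1,\ldots,\xi_\rho,0,\ldots,0)$ is centred in a component $\cZ$ of $\cY$, on which $gu^{-(m,b)}$ does not vanish if $m(g)=m$. Thus $\cY$ and $\cZ$ have the same ideal in the degrees $(m,b)$ with $m\in\Gamma_0$.

Let $Z$ be a component of $\cZ\cap\cX_0$, which is also a component of $\cX_0$. If $m(g)=m\in\Gamma_0$, then $gu^{-(m,0)}$ does not vanish on $\cZ$, so the Newton polyhedron of $g$ at $Z$ has a vertex of form $(m,b)$. Therefore $M_Z\to M$ is surjective, and it is bijective by the bound on the rank. So $M_Z$ is the graph of linear functions $y_i^Z\in N$, $i>\rho$, and
\begin{align}\label{eqn:upper}
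w_i(\theta_m)\le\agl{y_i^Z,m}\qquad\textrm{for}\ m\in\Gamma_0.
\end{align}
Suppose that $gu^{-(m,b)}$ with $m\in\Gamma_0$ does not vanish on $\cX_0$. Such an element exists for each $m\in\Gamma_0$, as one sees by taking $b$ maximal subject to $m(g)=m$. It does not vanish on the reduced scheme $\cZ\cap\cX_0$, and hence not on some $Z$. For this $Z$,
\begin{align}\label{eqn:equal}
b_i=w_i(g)=w_i(\theta_m)=\agl{y_i^Z,m}\qquad\textrm{for all}\ i>\rho.
\end{align}

By (\ref{eqn:equal}), a single $g$ realises $\theta_m$ at any finitely many rational points, and thus on any compact set. Applying (\ref{eqn:equal}) to $g^j$ with $jm\in\Gamma_0$, we have $\theta_{jm}=j\theta_m$. This extends the definition of $\theta_m$ to $\omega\cap M$, and (i) holds since $y_i^Z\in N$.

Let $\xi'$ be another generic point, near which $\theta_m$ is the linear function $m'\in\Gamma'$. Include among the $w_i$ the generators of a narrow cell about $\xi'$. Then (\ref{eqn:equal}) applies to the same element $gu^{-(m,b)}$ for both $\xi$ and $\xi'$, and shows $\theta_m=\theta'_{m'}$. The set $\Theta=\{\theta_m\mid m\in\omega\cap M\}$ consists of those positive rational multiples of the $\theta_m$, $m\in\Gamma$, which are integral at integral points. It is therefore independent of $\xi$.

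For the piecewise linearity, fix $m^1,\ldots,m^\rho\in\Gamma$ spanning a cone with non-empty interior. If $m\in\Gamma$ lies in a fixed closed subcone of the interior, then by (\ref{eqn:upper}) and (\ref{eqn:equal}), $\psi_{w_i}(m)=\agl{y,m}$ for some $y\in N$ non-negative on the $m^j$. Such $y$ are bounded, so the graph of the concave function $\psi_{w_i}$ lies locally in finitely many hyperplanes. This completes (ii).

In (iii), we may assume that the $p_i$ are $w_{\rho+1},\ldots,w_s$. Choose the $m^j$ in the given open cone, which we may take to be convex, and let $\Gamma_0$ contain them and $m^0=\sum_jm^j$. For the $Z$ in (\ref{eqn:equal}) at $m^0$, we have $y_i^Z=\tilde{w}_i$ by (\ref{eqn:upper}). For $\lambda$ supported in $i>\rho$, the formula (\ref{eqn:newton}) depends only on $y=\sum_i\lambda_i\tilde{w}_i$, and we set $[y]=w_\lambda$. It remains to see $\psi_{[y]}\le y$. This holds at $m^0$ by the vertex found above, whereas $\psi_{[y]}\ge y$ on the open cone by the concavity in $y$. For any $m$ and large $j$, we obtain $\psi_{[y]}(m)\le j\psi_{[y]}(m^0)-\psi_{[y]}(jm^0-m)\le\agl{y,m}$.
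\end{proof}

\begin{remark}\label{rmk:theta}
A theta function is concave on a cell, so $w(\theta_m)\le\agl{w,m}$ there. Hence if a cell is adapted to some $g$ and $\theta$, then it is adapted to $\theta_m$ for all lattice points $m$ in the cone spanned by those $m(g)$ and $m(\theta)$. In particular, $w\le w'$ may be tested on theta functions. Only finitely many theta functions are below a given bound at a given point.
\end{remark}

Valuations are controlled by theta functions of bounded value.

\begin{lemma}\label{lem:compare}
Let $w,w'\in\Sigma$, $b=\rho c_0w(J)$ with $J$ in Lemma \textup{\ref{lem:jacobian}}, and $T\ge3b$.
\begin{enumerate}
\item
If $|w'(\theta)-w(\theta)|\le K$ whenever $w(\theta)<T$, then $w'\le(1+2(\rho+1)K/T)w$.
\item
If $w'(\theta)\le w(\theta)$ whenever $w(\theta)<T$, then $w'\le(1+2b/T)w$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0\ne\theta\in\Theta$, take a cell containing $w$ adapted to $\theta$ and $\cG$, and a basis $m^1,\ldots,m^\rho$ of $M_\bR$ from Lemma \ref{lem:jacobian}(ii). Choose $t\in\bQ$ with $T/2\le tw(\theta)<2T/3$, and $t_j\in[0,1]$ such that $m=tm(\theta)+\sum_jt_jm^j\in M$. Then $w(\theta_m)=tw(\theta)+\sum_jt_jw(\theta_{m^j})<T$, while $w'(\theta_m)\ge tw'(\theta)+\sum_jt_jw'(\theta_{m^j})$. Thus $t(w'(\theta)-w(\theta))$ is at most $(\rho+1)K$ in (i) and at most $b$ in (ii).
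\end{proof}

\section{Curves on an lc place}\label{sec:curve}
Let $v_E=\ord_E\in\Sigma$. Take the extraction $Y\to X$ of $E$ with $-E$ ample, and let $(S,C_S)$ be the lc pair induced by $(X,C)$ on the normalisation $S$ of $E$. It satisfies $r(K_S+C_S)\sim0$. For a rational function $g$, we set $G(g)=(\Div_Yg-v_E(g)E)|_S$, and define $G(D)$ likewise. Fix $\pi$ with $v_E(\pi)=1$. Then $L=G(\pi)$ is ample and $G(g)-v_E(g)L$ is principal.

For a divisor $e$ over $S$, we write $e(g)$, $e(D)$ and $l_e$ for the orders of $G(g)$, $G(D)$ and $L$ along $e$. Note that $e(g)\ge0$ for $g\in R$. An lc place $e$ of $(S,C_S)$ is cut out on $E$, on a suitable log resolution, by another lc place of $(X,C)$. Thus $g\mapsto e(g)$ is a tangent vector at $v_E$ not proportional to $v_E$, and $e-l_ev_E$ is a lattice vector.

Suppose that $e$ is a divisor on $S$, and that $e$ is not an lc place or $e(D)>0$. Then $(Y,E)$ is plt at its generic point, where $Y$ has a cyclic quotient singularity of some order $r_e$. The formula for the different \cite[Chapter 16]{Kl92} gives
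\begin{align}\label{eqn:different}
r_el_e\in\bZ,\qquad r_ee(D)=\sum_jn_jd_j\le1\quad\textrm{with integers}\ 0\le n_j\le r,
\end{align}
and $r_e\le r$ unless $e$ is an lc place. Moreover $r_e=1$ if $e$ does not appear in $C_S$.

We use two theorems of Birkar. The $\epsilon$-lc Fano varieties of a fixed dimension are bounded \cite[Theorem 1.1]{B21}. If $G$ is a nef and big integral divisor on an $\epsilon$-lc projective variety $S'$ with $G-K_{S'}$ pseudo-effective, then $|jG|$ defines a birational map for some $j$ depending only on $\epsilon$ and $\dim S'$ \cite[Theorem 1.1]{B23}.

\begin{proposition}\label{prp:curve}
For $0<\epsilon\le1/r$, there exists $c$ depending only on $n$, $r$ and $\epsilon$ such that for every $\lambda\ge1$, one of the following holds.
\begin{enumerate}
\item[(a)]
For every integer $j\ge c\lambda$, there exist $n$ elements of $\fm$ of order $j$ along $E$ which are independent at $v_E$.
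\item[(b)]
There exist $\kappa>0$ with $\lambda\kappa\le c$ and a list of at most $c$ divisors $e_i$ over $S$, each of which is a divisor on $S$ or an lc place with $e_i(D)<\epsilon$, such that
\begin{align*}
\sum_ie_i(D)=\kappa A(v_E),\qquad\kappa-\sum_il_{e_i}\in\bZ,\qquad\sum_ie_i(g)\le\kappa v_E(g)\quad\textit{for}\ g\in R.
\end{align*}
\end{enumerate}
If $A(v_E)>0$, then \textup{(b)} holds for $\lambda=0$, and $\kappa A(v_E)\le c$.
\end{proposition}

\begin{proof}
The divisor $B_S=C_S-G(D)$ is effective. Take a $\bQ$-factorial dlt modification of $(S,B_S)$, and extract the divisors of log discrepancy less than $\epsilon$ for its underlying klt variety. We obtain a $\bQ$-factorial $\epsilon$-lc variety $S'$. Every exceptional divisor $e$ of $S'\to S$ satisfies $a_e(S,C_S)+e(D)=a_e(S,B_S)<\epsilon$, so it is an lc place of $(S,C_S)$. Let $C'\sim_\bQ-K_{S'}$ be the crepant pull-back of $C_S$. On $S'$, one has $0\le G(D)\le C'$ and $\{jL\}\le rC'$ for all $j\in\bZ$.

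Suppose that $K_{S'}+\lambda L$ is not pseudo-effective. This is so when $\lambda=0$ and $A(v_E)>0$. By \cite{BCHM}, its MMP ends with a Mori fibre space whose general fibre is an $\epsilon$-lc Fano variety. A general complete intersection curve of bounded degree in this fibre lifts to a curve $\ell$ in the non-singular locus of $S'$. It moves in a covering family, and $\lambda L\cdot\ell<C'\cdot\ell$ with $C'\cdot\ell$ bounded. Then (b) holds for $\kappa=L\cdot\ell$ and the list in which each component $e$ of $C'$ is repeated $e\cdot\ell$ times.

Suppose that $K_{S'}+\lambda L$ is pseudo-effective. For $j_1=\ru{3r\lambda}$, the integral divisor $G=\rd{j_1L}-rC'\ge j_1L-2rC'$ is big, and
\begin{align*}
\frac{1}{2r}G\sim_\bQ K_{S'}+\Delta+\frac{j_1}{2r}L,\qquad0\le\Delta:=\frac{1}{2}C'-\frac{1}{2r}\{j_1L\}\le\frac{1}{2}C'.
\end{align*}
Since $(S',\Delta)$ is $\epsilon/2$-lc and $L$ is semi-ample, $G$ becomes nef and big on an $\epsilon/2$-lc minimal model, where $-K$ is pseudo-effective. Hence $|j_0L|$ defines a birational map for some $j_0$ with $j_0/\lambda$ bounded.

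Take a log resolution $\nu\colon W\to Y$ with crepant pull-back $C_W$ of $C$, and let $C_E=(C_W-E_W)|_{E_W}$ on the strict transform $E_W$ of $E$. For $j\ge(2n+1)j_0$, the divisor $jL$ is potentially birational, and so is $jL-K_{E_W}-C_E\sim_\bQ jL$. Thus $|\ru{jL-C_E}|$ defines a birational map \cite[Lemma 2.3.4]{HMX13}. Kawamata--Viehweg vanishing gives $H^1(W,\cO_W(\ru{-j\nu^*E-C_W}))=0$. Therefore every section of $\ru{jL-C_E}$ is the restriction of $g/\pi^j$ for some $g\in R$, which gives (a).
\end{proof}

\begin{corollary}\label{cor:move}
There exists $c$ depending only on $n$ and $r$ such that for every rational $p\in\Sigma$ of height $q$ and every $T\ge1$, one of the following holds.
\begin{enumerate}
\item[(a)]
$d(p)\le cT$, and every class in $q^{-1}\bZ/\bZ$ contains a value $p(g)\le cT$ with $g\in R$.
\item[(b)]
There exists a non-empty list of at most $c$ non-zero tangent vectors $z_i$ at $p$, with $qz_i$ lattice vectors, such that
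\begin{align*}
|z_i(g)|\le p(g)/T,\qquad\sum_iz_i(g)\le0\qquad\textit{for}\ g\in R,
\end{align*}
and $-\sum_iz_i(D)=\sum_jn_jd_j/r!$ with integers $0\le n_j\le c$. For theta functions $\theta$ with $p(\theta)\le T$, one has $\sum_iz_i(\theta)=0$, and $z_i(\theta)$ depends only on $p(\theta)$ modulo $\bZ$.
\end{enumerate}
\end{corollary}

\begin{proof}
Consider $X\times\bA^1$ with coordinate $t$, the pull-back of $D$, and the complement $C\times\bA^1+\Div t$. Its skeleton is $\Sigma\times\bR_{>0}$. Apply Proposition \ref{prp:curve} to $v_E=(qp,q)$ with $\epsilon=1/r$, where $\lambda$ is a constant multiple of $qT$ so large that $\kappa qT<1/r!$ in the case (b). In the case (a), expansion in $t$ gives our (a).

In the case (b), keep only those $e_i$ which are lc places, and set $z_i(g)=e_i(g)-e_i(t)p(g)$. Let $f$ be a function $w\mapsto w(\theta)+jw(t)$ with $\theta\in\Theta$, $j\in\bZ_{\ge0}$ and $v_E(f)\le qT$. It is integral at integral points. By (\ref{eqn:different}), the non-negative number $\kappa v_E(f)-\sum_ie_i(f)$ belongs to $(r!)^{-1}\bZ$, so it is zero. In particular $\sum_ie_i(t)=\kappa q$, and the list is non-empty. If two such functions $f$, $f'$ have the same value at $v_E$, then $e_i(f)-e_i(f')$ is an integer of absolute value less than one. All the assertions follow from these facts, from $0\le e_i(g)\le\kappa qp(g)$ and from (\ref{eqn:different}).
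\end{proof}

\section{The lattice points around a minimiser}\label{sec:lattice}
In this and the next sections, we fix a sequence of data $(X,C,D)$ with the same $n$ and $r$, and use the language in Appendix \ref{sec:appendix}.

\subsection{Tame points}
Let $a$ be the minimum of $A$ on the integral points of $\Sigma$, and $\cM$ the set of integral points with $A(w)=a$. Let $d$ be the minimum of $d(w)$ on $\cM$. Take $J$ and $\cG$ in Lemma \ref{lem:jacobian} from elements $h_i$ realising $d$.

Some $w\in\cM$ satisfies $w(J)=O(d)$. Choose one for which the set of $g\in\cG$ with $w(g)=O(d)$ is maximal, and replace $\cG$ with this set. Fix positive constants $c_g$, $g\in\cG$, such that they and $1$ are linearly independent over $\bQ$. Set
\begin{align*}
U(w):=\sum_{g\in\cG}c_gw(g),
\end{align*}
and let $v\in\cM$ minimise $U$ on $\cM$. Then $v(g)=O(d)$ for $g\in\cG$, and by the maximality, this fails for every discarded $g$. Thus Lemma \ref{lem:jacobian} remains true for the new $\cG$ at every $w$ with $K^{-1}v\le w\le Kv$ for a constant $K$.

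We write $\dist(w,w')$ for the least $\log K$ such that $K^{-1}w\le w'\le Kw$.

\begin{definition}
A rational point $w\in\Sigma$ is \textit{tame} if its height is bounded and $\dist(v,w)=O(1/d)$. A tangent vector $z$ at a tame point is \textit{tame} if a bounded positive integral multiple of $z$ is a lattice vector and $|z(g)|\le O(1/d)v(g)$ uniformly in $g\in R$.
\end{definition}

We fix a \textit{reference cell} containing $v$ which is adapted to $\cG$ and to all theta functions with $v(\theta)\le\iota d$, where $\iota$ is unbounded. Let $\omega_0$ be the cone spanned by those $m(\theta)$, and set
\begin{align*}
\Omega:=\{m\in\omega_0\mid\agl{v,m}\le d\},\qquad\chi_w:=\psi_w-v.
\end{align*}
For a constant $K$, the theta functions with $v(\theta)\le Kd$ correspond to the lattice points of $K\Omega$. A constant multiple of $\Omega$ contains the $m(g)$, $g\in\cG$, which span $M_\bR$. The barycentre $\bar{m}$ of $\Omega$ satisfies $(\rho+1)\bar{m}-\Omega\subset\rho\Omega$. Hence there exists $m_1\in M$ with $\agl{v,m_1}=O(d)$ such that $m_1+\Omega-\Omega$ lies in the interior of $\omega_0$.

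\begin{lemma}\label{lem:box}
There exists a set $\cT$ of theta functions with $\max_{\theta\in\cT}v(\theta)=O(d)$ as follows.
\begin{enumerate}
\item
For a constant $K$, the number of theta functions with $v(\theta)\le Kd$ is $O(\#\cT)$.
\item
Suppose that $w$ is tame, or $w=p+\tau z$ with $p$, $z$ tame and $\tau>0$ sufficiently small. Then $w(\theta)-v(\theta)$ is the same for all $\theta\in\cT$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_i$ be the successive minima of $\Omega-\Omega$, realised by linearly independent $m^i\in M$. Let $\cT$ correspond to the points $m_1+\sum_ij_im^i$ with integers $|j_i|\le(2\rho\lambda_i)^{-1}$, where $i$ runs over the indices for which $\lambda_i$ is infinitesimal. Minkowski's second theorem gives $\vol\Omega=O(\#\cT)$. For large $K$, the lattice points of $K\Omega$ span $M_\bR$ affinely, so their number is at most $\rho!\vol K\Omega+\rho$ by Blichfeldt's inequality. This is (i).

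In (ii), the concave function $\chi_w$ takes a bounded number of values on the lattice points of $m_1+\Omega-\Omega$. Along a progression in this set with step $m^i$, it therefore changes only at a bounded number of terms at either end. A point of $\cT$ is followed and preceded by an unbounded number of terms.
\end{proof}

The next proposition replaces a point by nearby points of uniformly bounded height.

\begin{proposition}\label{prp:decompose}
For every constant $K$ and every sufficiently large constant integer $K'$, there exists a constant integer $Q$ with the following property. Set $T=K'd$. Let $w$ be as in Lemma \textup{\ref{lem:box}(ii)} with $K^{-1}v\le w\le Kv$. Take a cell containing $w$ adapted to $\cG$ and to the theta functions with $w(\theta)\le T$. Then there exist at most $\rho+1$ points $p_i\in\Sigma$ with $Qp_i$ integral and $\dist(w,p_i)\le1/d$, and vectors $\tilde{p}_i\in Q^{-1}N$, such that
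\begin{enumerate}
\item
$w$ is a convex combination of the $\tilde{p}_i$,
\item
$\psi_{p_i}=\tilde{p}_i$ on the cone spanned by the $m(\theta)$ with $w(\theta)\le T$, and
\item
$p_i(\theta)\ge\min\{\rd{w(\theta)},T\}$ for all $\theta\in\Theta$, and $p_i(\theta)\le\ru{w(\theta)}$ if $w(\theta)\le T$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\cW\ni w$ be the set of $p\in\Sigma$ which satisfy (iii) and for which $p(\theta)-v(\theta)$ is the same for all $\theta\in\cT$. For $p\in\cW$, one has $|p(\theta)-w(\theta)|\le1$ if either value is less than $T$. Applying Lemma \ref{lem:compare}(i) at $w$ and then at $p$, we obtain $\dist(w,p)\le1/d$. Consequently only finitely many of the conditions matter, and $\cW$ is a compact rational polyhedron.

Map $\cW$ to a Euclidean space by the theta functions with $w(\theta)\le T$. Every vertex of the convex hull of the image comes from a rational point $p\in\cW$. Suppose that Corollary \ref{cor:move}(b) holds at $p$. Each $z_i$ vanishes on the theta functions with integral value at most $T$ at $p$, and takes a single value on $\cT$. Thus $p+\tau z_i\in\cW$ for small $\tau$. The images of the $z_i$ are non-zero by Lemma \ref{lem:jacobian}(ii) and their sum is zero. This is impossible at a vertex.

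Hence Corollary \ref{cor:move}(a) holds at $p$. Let $q$ be its height, and take $g_1,\ldots,g_q\in R$ whose values $p(g_j)\le cT$ are distinct modulo $\bZ$. The $p(\theta)$ with $\theta\in\cT$ are all congruent modulo $\bZ$. In an adapted cell containing $p$, the points $m(g_j)+m(\theta)$ give $q\cdot\#\cT$ distinct theta functions of value at most $(c+1)T$ at $p$. By Lemma \ref{lem:box}(i), $q$ is bounded in terms of $K$ and $K'$.

We have found $Q$ and $p_i\in\cW$ with $Qp_i$ integral such that $w(\theta)=\sum_i\lambda_ip_i(\theta)$ whenever $w(\theta)\le T$, where $\lambda_i>0$ and $\sum_i\lambda_i=1$. We use this for the theta functions of the $m(g)$, $g\in\cG$, and of their sum. By the superadditivity, $\psi_{p_i}(\sum_gm(g))=\sum_g\psi_{p_i}(m(g))$ for each $i$, so $\psi_{p_i}$ is a linear function $\tilde{p}_i$ on the cone spanned by the $m(g)$. Then $w=\sum_i\lambda_i\tilde{p}_i$. Since $\psi_{p_i}\le\tilde{p}_i$ by Theorem \ref{thm:convex}(iii), the assertion (ii) follows. The number of points is reduced by Carath\'eodory's theorem.
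\end{proof}

\begin{lemma}\label{lem:finite}
Let $\Omega_0$ be a subset of the interior of $\omega_0$ which is contained in a constant multiple of $\Omega$ and contains a translate of $\delta\Omega$ for a constant $\delta>0$. Let $K$ be a constant.
\begin{enumerate}
\item
Only finitely many tame points $w$ have height at most $K$ and $|\chi_w|\le K$ on $\Omega_0$.
\item
The function $d\cdot\dist(v,w)$ is uniformly bounded on the tame points $w$ with $K^{-1}v\le w\le Kv$ and $|\chi_w|\le K$ on $\Omega_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given finitely many points $w$ in (i), take an open cone near the barycentre of the translate on which every $\psi_w$ is a linear function $\tilde{w}$. By the concavity, $\tilde{w}-v$ is bounded on $\Omega$ in terms of $K$ and $\delta$. Thus the numbers $\agl{\tilde{w}-v,m(g)}$, $g\in\cG$, belong to a fixed finite set. They determine $\tilde{w}$, and hence $w=[\tilde{w}]$. The assertion (ii) is reduced to (i) by Proposition \ref{prp:decompose}.
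\end{proof}

\subsection{Frames}
We shall join $v$ to any tame point inside a chart whose shape near $v$ is under control. Fix a constant $K_1$ so large that Lemma \ref{lem:compare} applies at $v$ with $T=K_1d$, and that the convex hull of
\begin{align*}
\cB':=(m_1+\omega_0)\cap K_1\Omega\cap M
\end{align*}
contains a translate of $\Omega$. Let $\cB$ be the set of theta functions with $v(\theta)\le K_1d$. Let $Q_1$ be given by Proposition \ref{prp:decompose} for $K=3$ and some $K'\ge3K_1$. The set $\cV$ of points $p$ with $Q_1p$ integral and $\dist(v,p)\le2/d$ is finite by Lemma \ref{lem:finite}. Fix a constant $c_1$ such that $|p(f)-v(f)|+1\le c_1$ for $f\in\cB\cup\cG$ whenever $\dist(v,p)\le2/d$.

\begin{definition}\label{def:frame}
A \textit{frame} of a tame point $w$ consists of a chart, a vector $\tilde{v}\in N$, linearly independent $b_1,\ldots,b_s\in Q_1^{-1}N$ and a constant $\mu\in\bQ_{\ge0}^s$, such that
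\begin{enumerate}
\item
$[\tilde{v}]=v$, $p_i:=[\tilde{v}+b_i]\in\cV$ and $[\tilde{v}+\sum_i\mu_ib_i]=w$,
\item
$\agl{\tilde{v},m(f)}=v(f)$ and $|\agl{b_i,m(f)}|\le c_1$ for $f\in\cB\cup\cG$,
\item
$\agl{\tilde{v}+b_i,m(\theta)}=p_i(\theta)$ for $\theta\in\cB$, and the $m(g)$, $g\in\cG$, span $M_\bR$.
\end{enumerate}
\end{definition}

For $\nu\in\bR_{\ge0}^s$, we write $|\nu|=\sum_i\nu_i$, and $w_\nu=[\tilde{v}+\sum_i\nu_ib_i]$ when it is defined. There exists a constant $c_2$ independent of the frame such that
\begin{align}\label{eqn:growth}
w_\nu\le(1+c_2|\nu|/d)v.
\end{align}
Indeed, for $|\nu|\le1$, the value $w_\nu(\theta)$ with $\theta\in\cB$ is affine in $\nu$ by the concavity and $\psi_{[y]}\le y$, so Lemma \ref{lem:compare}(i) applies. The general case follows by the concavity.

Let $V_\bQ\subset{}^*\bR$ be the $\bQ$-vector space spanned by $a$, the $d_j$ and the $A(p)$, $p\in\cV$. Set $V=V_\bQ\otimes_\bQ\bR$, which is of finite dimension. A frame defines the linear map $\Phi=(\Phi_A,\Phi_U)\colon\bR^s\to V\times\bR$ by
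\begin{align*}
\Phi_A(\nu)=\sum_i(A(p_i)-a)\otimes\nu_i,\qquad\Phi_U(\nu)=\sum_{i,g}\nu_ic_g\agl{b_i,m(g)}.
\end{align*}
Only finitely many maps $\Phi$ occur, and $\Phi_A(\mu)=A(w)-a$. We write $m_U=\sum_gc_gm(g)$ in the reference cell.

\begin{lemma}\label{lem:frame}
Let $\delta>0$ be a rational constant and $m'\in\cB'$. Then every tame point $w$ has a frame such that $\Phi_U(\mu)-c_1\delta|\mu|\le\chi_w(m_U+\delta m')$.
\end{lemma}

\begin{proof}
Set $U'=U+\delta\theta_{m'}$. Let $q$ be the height of $w$, and $t=1/j$ with a large constant integer $j$. Let $p$ minimise $U'$ among the points such that $jqp$ is integral and $p(g)\ge(1-t)v(g)+tw(g)$ for all $g\in R$.

Suppose that a cell is adapted to $\cG$ and $\theta_{m'}$, and that the gradient $m^*$ of $U'$ lies in the interior of $\omega$. Take an open cone with $m^*$ in its closure on which $\psi_v$, $\psi_w$ are linear functions $\tilde{v}$, $\tilde{w}$, and set $y=(1-t)\tilde{v}+t\tilde{w}$. The point $[y]$ is a candidate for $p$, whence
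\begin{align}\label{eqn:mid}
U'(p)\le U'([y])\le\agl{y,m^*}=(1-t)\psi_v(m^*)+t\psi_w(m^*).
\end{align}

First we use the reference cell, where (\ref{eqn:mid}) reads
\begin{align}\label{eqn:slope}
U'(p)-U'(v)\le t\chi_w(m_U+\delta m').
\end{align}
Since $p\ge(1-O(t/d))v$, it follows that $\chi_p(m')\le O(t)$, with implied constants independent of $j$. For $m\in\Omega$, one has $\chi_p(m)\le\chi_p(m')-\chi_p(m'-m)\le O(t)$. Lemma \ref{lem:compare}(i) gives $\dist(v,p)=O(t/d)$, which we may assume to be at most $1/d$.

Next we use a cell containing $p$ as in Proposition \ref{prp:decompose}. There the right-hand side of (\ref{eqn:mid}) is at most $\psi_p(m^*)\le U'(p)$, so the equalities hold in (\ref{eqn:mid}). By the choice of the $c_g$, we have $p(g)=[y](g)=\agl{y,m(g)}$ for all $g\in\cG$, that is, $p=y$ in $N_\bR$. For $f\in\cB\cup\cG$, the integer $\agl{\tilde{v},m(f)}-v(f)$ is non-negative, and
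\begin{align*}
(1-t)(\agl{\tilde{v},m(f)}-v(f))\le p(f)-(1-t)v(f)-tw(f)=O(t).
\end{align*}
Thus it is zero for large $j$.

Write $p=\sum_i\lambda_i\tilde{p}_i$ by Proposition \ref{prp:decompose}, where $p_i\in\cV$. The $\psi_{p_i}$ are linear about $m^*$, so $\tilde{v}$, $\tilde{w}$ and the $\tilde{p}_i$ belong to a common chart, and $\tilde{w}-\tilde{v}=t^{-1}\sum_i\lambda_i(\tilde{p}_i-\tilde{v})$. By Carath\'eodory's theorem, $\tilde{w}-\tilde{v}=\sum_i\mu_ib_i$ with $\mu_i\ge0$ for linearly independent $b_i$ among the $\tilde{p}_i-\tilde{v}$. Pairing this with the $m(g)$ shows that the $\mu_i$ are rational constants. We have obtained a frame. The inequality follows from $t\agl{\tilde{w}-\tilde{v},m^*}=U'(p)-U'(v)$ and (\ref{eqn:slope}).
\end{proof}

In particular, $A(w)\in V_\bQ$ for every tame $w$.

\subsection{Diophantine approximation}
We say that a vector in $V\times\bR$ is \textit{positive} if it is a non-empty sum, with positive real coefficients, of lexicographically positive elements of $V_\bQ\times\bR$. The positive vectors form a convex cone not containing zero.

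A sequence of frames with $|\mu^j|\to\infty$ is said to be \textit{steady} if for each rational $t>0$, the numbers $U(w_{t\mu^j/|\mu^j|})-U(v)$ are bounded from below uniformly in large $j$. The next proposition is where we use the minimality of $v$.

\begin{proposition}\label{prp:tube}
For a steady sequence, every limit point of $\Phi(\mu^j)/|\mu^j|$ is positive. Moreover, there exists a constant $\delta_0>0$ independent of the sequence such that a limit point of form $(0,x)$ satisfies $x\ge\delta_0$.
\end{proposition}

\begin{proof}
We may assume that $\Phi$ is independent of $j$ and that $\hat\mu^j=\mu^j/|\mu^j|$ converges to $\bar\mu$. By Diophantine approximation \cite[Lemma 3.7.7]{BCHM}, $\bar\mu$ is a positive combination of non-zero vectors $\nu\in Q_1\bZ_{\ge0}^s$ which have the same support as $\bar\mu$ and lie arbitrarily close to the ray $\bR_{\ge0}\bar\mu$. We claim that for each such $\nu$, there exists an integral point $v'$ with
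\begin{align}\label{eqn:better}
A(v')=a+\Phi_A(\nu),\qquad U(v')\le U(v)+\Phi_U(\nu).
\end{align}
One has $\Phi_U(\nu)\ne0$ by the choice of the $c_g$. Hence the claim and the choice of $v$ imply that $\Phi(\nu)$ is lexicographically positive, which proves the first assertion.

Write $\nu=t\bar\mu+\beta$ with $t\in\bQ_{>0}$ and $\beta$ close to $\bar\mu/4$, so that $\beta\ge0$ and $|\beta|<1/3$. Let $\mathbf{1}=(1,\ldots,1)$. There exist $\tau_0>0$ and $\tau_j\to0$ such that for $\tau\in[\tau_j,\tau_0]$ and large $j$,
\begin{align*}
\nu+\tau\mathbf{1}=t\hat\mu^j+\beta'\qquad\textrm{with}\ \beta'\ge0,\ |\beta'|\le1/2.
\end{align*}
Thus $w^\tau:=w_{\nu+\tau\mathbf{1}}$ is defined in the $j$-th frame. It is tame if $\tau$ is a rational constant. By the concavity and (\ref{eqn:growth}), $K^{-1}v\le w^\tau\le Kv$ for a constant $K$ independent of $j$ and $\tau$. Take $Q$ in Proposition \ref{prp:decompose} for this $K$.

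For $g\in\cG$, the function $\tau\mapsto w^\tau(g)-v(g)$ is concave and bounded from above. The vector $\nu+\tau\mathbf{1}$ is the midpoint of $2t\hat\mu^j$ and $2\beta'$, so the steadiness bounds $U(w^\tau)-U(v)$ from below. Hence these functions have total variation bounded independently of $j$. Let $\dot{w}^\tau$ be the tangent vector of the path to the right. For any constant $\eta>0$ and large $j$, we can therefore find $\tau<\eta$ among the powers of $1/2$ such that
\begin{align*}
|\tau\dot{w}^\tau(g)|<\eta\qquad\textrm{for all}\ g\in\cG.
\end{align*}

Apply Proposition \ref{prp:decompose} to $w^\tau$ in a cell containing the germ of $\dot{w}^\tau$. We denote its lattice by $N'$ and its gradients by $m'(g)$. The vector $y=w^\tau-\tau\dot{w}^\tau$ belongs to $N'$. Indeed, the value of any rational function along the path is piecewise given by an integral linear function on the chart, and $\tilde{v}+\sum_i\nu_ib_i$ is a lattice point. Write $w^\tau=\sum_i\lambda_i\tilde{p}_i$. By Proposition \ref{prp:decompose}(iii), for fixed $g\in\cG$ the numbers $\agl{\tilde{p}_i-y,m'(g)}\in Q^{-1}\bZ$ are all non-negative or all non-positive. Their weighted sum is $\tau\dot{w}^\tau(g)$. If $\eta<((\rho+1)Q)^{-1}$, then a term with $\lambda_i\ge(\rho+1)^{-1}$ satisfies $\tilde{p}_i=y$. Set $v'=p_i$.

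By Theorem \ref{thm:convex}(iii), $v'=[y]$ is integral and $A(v')=A(w^\tau)-\tau\dot{w}^\tau(D)=a+\Phi_A(\nu)$. For $g\in\cG$,
\begin{align}\label{eqn:close}
v'(g)\le\agl{y,m'(g)}\le w^\tau(g)+\eta\le v(g)+\sum_i\nu_i\agl{b_i,m(g)}+(\rho c_1+1)\eta.
\end{align}
For small $\eta$, the last term can be dropped by the integrality. This proves (\ref{eqn:better}).

For the second assertion, call a frame of $w$ \textit{level} if $U(w)\ge U(v)-1$. A sequence of level frames with $|\mu^j|\to\infty$ is steady by the concavity. The limit points of $\Phi(\mu^j)/|\mu^j|$ for all such sequences form a compact set $\cE_0$ of positive vectors. It suffices to show that $\Phi(\bar\mu)\in\cE_0$ if $\Phi_A(\bar\mu)=0$. In this case every $\nu$ above has $\Phi_A(\nu)=0$, so $v'\in\cM$ and $U(v')\ge U(v)$. By (\ref{eqn:close}), the frame of $w^\tau$ with vector $\nu+\tau\mathbf{1}$ is level. We may take $|\nu|$ arbitrarily large, and the direction of $\nu$ tends to $\bar\mu$.
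\end{proof}

\begin{corollary}\label{cor:proper}
There exist a compact set $\cE\subset V\times\bR$ of positive vectors and a function $\theta_*$, which is a theta function divided by a constant integer with $v(\theta_*)=O(d)$, as follows. Let $\phi\colon V\to\bR$ be linear with $\phi(y)+x>0$ for $(y,x)\in\cE$, and set
\begin{align*}
F(w):=\phi(A(w))+w(\theta_*).
\end{align*}
Then the tame points $w$ with $F(w)\le F(v)$ satisfy $w\le Kv$ for a single constant $K$, and only finitely many of them have height below a given constant.
\end{corollary}

\begin{proof}
Fix a rational $\delta>0$ with $c_1\delta<\delta_0$, and let $\Omega_0$ be the convex hull of $m_U+\delta\cB'$. A large constant multiple of $\Omega_0$ contains a lattice point, which defines $\theta_*$ with $m(\theta_*)\in\Omega_0$. For each tame $w$, take the frame in Lemma \ref{lem:frame} at the point of $m_U+\delta\cB'$ where $\chi_w$ is least. By the concavity and (\ref{eqn:growth}),
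\begin{align}\label{eqn:omega}
\Phi_U(\mu)-c_1\delta|\mu|\le\chi_w\le O(|\mu|)\qquad\textrm{on}\ \Omega_0
\end{align}
uniformly in $w$. For fixed $t$ and $|\mu|\ge2t$, the points $w_{t\mu/|\mu|}$ then satisfy the hypothesis of Lemma \ref{lem:finite}(ii) uniformly. So every sequence of these frames with $|\mu|\to\infty$ is steady. Let $\cE$ be the set of all limit points of $\Phi(\mu)/|\mu|-(0,c_1\delta)$ along such sequences. It is compact and consists of positive vectors by Proposition \ref{prp:tube}.

By (\ref{eqn:omega}), $F(w)-F(v)\ge\phi(\Phi_A(\mu))+\Phi_U(\mu)-c_1\delta|\mu|$, which is positive once $|\mu|$ exceeds some constant. The corollary follows from (\ref{eqn:growth}), (\ref{eqn:omega}) and Lemma \ref{lem:finite}(i).
\end{proof}

\section{The unbounded and bounded cases}\label{sec:cases}
We keep the notation of Section \ref{sec:lattice}. We shall minimise $F$ and test the minimiser with the tangent vectors from Section \ref{sec:curve}.

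Let $z$ be a tame tangent vector at a tame point $p$. Apply Proposition \ref{prp:decompose} to $p+\tau z$ with $\tau$ sufficiently small, in a cell containing the germ of $z$, where $K'$ is so large that (ii) there covers $\theta_*$. Then $z=\sum_i\mu_i(\tilde{p}_i-p)$ with $\mu_i>0$ and the $\tilde{p}_i-p$ linearly independent. Pairing with the $m(g)$ shows that the $\mu_i$ are rational constants. Hence $z(D)\in V_\bQ$, and with the evident notation,
\begin{align}\label{eqn:tangent}
F(z)=\sum_i\mu_i(F(p_i)-F(p)),\qquad U(z)\ge\sum_i\mu_i(U(p_i)-U(p)).
\end{align}

\subsection{The unbounded case}
\begin{theorem}\label{thm:d}
The number $d$ is bounded.
\end{theorem}

\begin{proof}
Suppose that $d$ is unbounded. Then every tame point lies between $v/2$ and $2v$, so a single constant $Q$ serves for all $p$ and $z$ in (\ref{eqn:tangent}). The convex hull of $\cE$, $(0,1)$ and the $(d_j,0)$ is compact and does not contain zero. Thus there exists $\phi$ as in Corollary \ref{cor:proper} with all $\phi(d_j)>0$. Among the tame points $p$ with $Qp$ integral, choose one which minimises $F$, and subject to this, minimises $U$.

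Apply Corollary \ref{cor:move} to $p$ with $T=d/K$ for a large constant $K$. In the case (a), take $h_1,\ldots,h_n$ realising $d(p)$. Lemma \ref{lem:jacobian} gives
\begin{align*}
d\le d(v)\le c_0v(J(h))\le2c_0p(J(h))\le2c_0nrcT,
\end{align*}
which is false for large $K$. Hence we obtain the tangent vectors $z_i$ in (b). They are tame, and satisfy $\sum_iF(z_i)\le0$ and $\sum_iU(z_i)\le0$.

By (\ref{eqn:tangent}), every $F(z_i)$ is non-negative, and hence zero. The points occurring in (\ref{eqn:tangent}) for $z_i$ therefore minimise $F$, so $U(z_i)\ge0$. But $U(z_i)\ne0$ by Lemma \ref{lem:jacobian}(ii) and the choice of the $c_g$. This contradicts $\sum_iU(z_i)\le0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:bound}}]
The case $n=1$ is trivial. Since Theorem \ref{thm:d} holds for every sequence, $d$ is bounded in terms of $n$ and $r$. A point of $\cM$ realising $d$ is primitive, so it is $\ord_E$ for an lc place $E$, and $\hat{a}_E(X)\le nd$.
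\end{proof}

\subsection{The bounded case}
For this $E$, one has $a\le\ord_EC=a_E(X)\le nd$. Thus $a$ and all elements of $V_\bQ$ are bounded, and the standard part extends to a linear function $\st\colon V\to\bR$.

\begin{theorem}\label{thm:limit}
There exist rational constants $q_j\ge0$ such that $a-\sum_jq_jd_j$ is non-negative and infinitesimal.
\end{theorem}

\begin{proof}
Suppose the contrary. In particular, $\st a>0$.

We first choose $\phi$. The function $\st y$ is non-negative for $(y,x)\in\cE$. Let $\cE'$ be the compact subset where it vanishes. For $(y,x)\in\cE'$, the vector $y$ is a non-negative combination of non-negative infinitesimals in $V_\bQ$. The convex hull of
\begin{align*}
\cE',\qquad(0,1),\qquad(d_j,0),\qquad(-a,-v(\theta_*))
\end{align*}
does not contain zero. Otherwise $a$ would lie in the cone in $V$ spanned by the $d_j$ and finitely many non-negative infinitesimals, and then it would be a non-negative rational combination of them. Hence there exists a linear function $\phi'$ on $V$ such that $\phi'(y)+x$ is positive on this hull. For a large constant $\Lambda$, Corollary \ref{cor:proper} applies to $\phi=\phi'+\Lambda\st$. Setting $F'(w)=\phi'(A(w))+w(\theta_*)$, we have
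\begin{align*}
F=F'+\Lambda\st A,\qquad F'(v)<0,\qquad\phi'(d_j)>0.
\end{align*}

Next we choose $p$. For a constant integer $T_0$, let $\cP$ be the set of tame points $w$ with $F(w)\le F(v)$ such that
\begin{align}\label{eqn:above}
w(\theta)\ge\min\{v(\theta),T_0\}\qquad\textrm{for all}\ \theta\in\Theta.
\end{align}
Every $w\in\cP$ satisfies $w\le Kv$ with $K$ independent of $T_0$. By Lemma \ref{lem:compare}(ii), $v\le(1+O(1/T_0))w$, so $A(w)\ge a-O(1/T_0)$. We fix $T_0$ so large that $v\le2w$ and $F'(w)<0$ for all $w\in\cP$. Take a constant $Q$ which serves in (\ref{eqn:tangent}) at all points of $\cP$, with $T\ge T_0$. Let $p$ minimise $F$ among the points of $\cP$ with $Qp$ integral.

If $z$ is a tame tangent vector at $p$ which is non-negative on $R$, then $p+\tau z$ satisfies (\ref{eqn:above}) for small $\tau$. So do the $p_i$ in (\ref{eqn:tangent}) by Proposition \ref{prp:decompose}(iii). Therefore
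\begin{align}\label{eqn:first}
F(z)\ge0.
\end{align}

The point $p$ is a constant multiple of some $v_E=\ord_E$, and $F'(v_E)<0$. Apply Proposition \ref{prp:curve} to $E$ with $\lambda=0$ and a small constant $\epsilon$. The number $\kappa$ is bounded. We call $e_i$ \textit{small} if it is an lc place with $e_i(D)<\epsilon$. By (\ref{eqn:different}), any other $e_i$ has $r_{e_i}\le1/\epsilon$, and $e_i(D)$ is a combination of the $d_j$ with non-negative rational constants.

For small $e_i$, let $t_i$ be the fractional part of $l_{e_i}$. The lattice vector $e'_i=e_i-t_iv_E$ is a tame tangent vector at $p$. The number $\kappa'=\kappa-\sum_{\textrm{small}}t_i$ is bounded with bounded denominator, so it is a constant, and
\begin{align*}
\sum_{\textrm{small}}e'_i(D)+\sum_{\textrm{other}}e_i(D)=\kappa'A(v_E)\qquad\textrm{in}\ V_\bQ.
\end{align*}
Set $\bar{e}_i=e'_i+(\st t_i)v_E$ and $\bar\kappa=\st\kappa$, and extend $F'$ to the $\bar{e}_i$ linearly. Applying $\phi'$ to the above equality, and taking the standard part of $\sum_{\textrm{small}}e_i(\theta_*)\le\kappa v_E(\theta_*)$, we obtain
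\begin{align}\label{eqn:sum}
\sum_{\textrm{small}}F'(\bar{e}_i)\le\bar\kappa F'(v_E).
\end{align}
For a rational constant $t>\st t_i$, the vector $e'_i+tv_E$ is tame and non-negative on $R$. Using (\ref{eqn:first}) and letting $t$ tend to $\st t_i$, we obtain
\begin{align}\label{eqn:each}
F'(\bar{e}_i)\ge-\Lambda\st e_i(D)\ge-\Lambda\epsilon.
\end{align}

It remains to count the small $e_i$. For $g,g'\in\cG$, the number $e_i(g)v_E(g')-e_i(g')v_E(g)$ is an integer, and by Lemma \ref{lem:jacobian}(ii) it is non-zero for some pair. Thus $\sum_{g\in\cG}e_i(g)\ge1/b$ for the constant $b=\sum_{g\in\cG}v_E(g)$, and the number of small $e_i$ is at most $b^2\bar\kappa$. In particular $\bar\kappa>0$ if a small $e_i$ exists, while $\bar\kappa=\kappa>0$ if none does. Now (\ref{eqn:sum}) and (\ref{eqn:each}) give $F'(v_E)\ge-\Lambda b^2\epsilon$. Since $\epsilon$ was chosen after $E$ and $\Lambda$, this contradicts $F'(v_E)<0$.
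\end{proof}

\section{Minimal log discrepancies}\label{sec:mld}
We use the theorem on complements of Birkar \cite[Theorem 1.8]{B19} in the form due to Han, Liu and Shokurov \cite[Theorems 1.8, 1.10]{HLS}. Let $(Y,B_Y)$ be a pair of dimension $n$ with coefficients in a DCC set $I$, such that $Y$ is of Fano type over a germ. Suppose that $(Y,B'_Y)$ is lc and $K_Y+B'_Y\sim_\bR0$ over the germ for some $B'_Y\ge B_Y$. Then there exist lc pairs $(Y,C_i)$ with $r_0(K_Y+C_i)\sim0$ over the germ and a convex combination $\sum_i\alpha_iC_i\ge B_Y$. Here $r_0$ and a finite set containing the $\alpha_i>0$ depend only on $n$ and $I$. If the closure of $I$ lies in $\bQ$, then a single $C_i$ suffices.

\begin{corollary}\label{cor:mather}
Every germ $P\in X$ of a klt variety of dimension $n$ has a divisor $E$ with centre $P$ such that $\hat{a}_E(X)$ is bounded in terms of $n$.
\end{corollary}

\begin{proof}
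Apply the above theorem to the extraction of a Koll\'ar component \cite[Lemma 1]{X14}, with that component as the boundary. We obtain a complement of bounded index with lc centre $P$. Then use Theorem \ref{thm:bound} with $D=0$.
\end{proof}

\begin{proof}[Proof of Theorem \textup{\ref{thm:mld}} and Corollary \textup{\ref{cor:small}}]
We may assume that $n\ge2$ and $0,1\in I$. Let $E$ compute $\mld_P(X,B)$, and let it be a potential lc place in Theorem \ref{thm:mld}. Take a $\bQ$-factorial dlt modification $X'$ of $(X,0)$ if $K_X$ is $\bQ$-Cartier, and of $(X,B)$ otherwise. The crepant pull-back $B'$ of $B$ has coefficients in $I$. In the former case, $a_{E'}(X)\le a_{E'}(X')$ for all $E'$. If $E$ is a divisor on $X'$, then its relevant log discrepancies are zero and there is nothing to prove. So we assume that the centre $Z$ of $E$ on $X'$ has codimension at least two.

In Theorem \ref{thm:mld}, $E$ is a potential lc place of $(X',B')$. This is also true in Corollary \ref{cor:small}. Indeed, if $a_E(X',B')\le\varepsilon<1$, then $E$ is extracted by a $\bQ$-factorial $Y\to X'$ with $-E$ ample. Let $B_Y$ be the strict transform of $B'$. By the ACC for lc thresholds \cite[Theorem 1.1]{HMX14}, $(Y,B_Y+E)$ is lc for $\varepsilon$ small in terms of $n$ and $I$. The divisor $-(K_Y+B_Y+E)\sim_\bR-a_E(X',B')E$ is semi-ample over $X'$, and a general member gives the required $B^+$.

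In either case, $E$ is extracted by a model $Y$ of Fano type over $X'$. Apply the theorem on complements to $(Y,B_Y+E)$ over a general point of $Z$, and push the $C_i$ down to $X'$. Let $C$ be the average of the $C_i$, and set $D=\sum_i\alpha_iC_i-B'$. Then $E$ is an lc place of $(X',C)$, and $a_{E'}(X,B)=\ord_{E'}D$ for every lc place $E'$ of $(X',C)$. Thus $\mld_P(X,B)$ is the minimum of $\ord_{E'}D$ over the lc places with centre $Z$. The index of $K_{X'}+C$ is bounded, and so is the number of components of $C$ through $Z$ by \cite[Theorem 18.22]{Kl92}. The coefficients of $D$ belong to a fixed set satisfying the ACC, whose closure lies in $\bQ$ if that of $I$ does.

Cut $X'$ by $\dim Z$ general very ample divisors and take the germ at a point of $Z$. On a log resolution, the lc places with centre $Z$ and those over this point are monomial valuations with the same weights along corresponding strata. They have the same order of $D$ and the same log discrepancy for the zero boundary. We are now in the situation of Theorem \ref{thm:bound} with bounded $r$, which proves (i).

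Given a sequence of germs, apply Theorem \ref{thm:limit} to $r^{-1}D\le C$. The minimal log discrepancy is bounded, and it is of form $\sum_jq_jd_j+\eta$, where the $d_j$ are the coefficients of $D$, the $q_j\ge0$ are rational constants and $\eta\ge0$ is infinitesimal. Its standard part is $\sum_jq_j\st d_j$, which proves (iii). The ACC for the coefficients implies $d_j\ge\st d_j$, so the minimal log discrepancy is not less than its standard part. Hence the sequence cannot be strictly increasing, which proves (ii).
\end{proof}

\begin{remark}\label{rmk:fail}
One cannot replace $a_E(X)$ by $\hat{a}_E(X)$ in Conjecture \ref{cnj:bound}. Let $X$ be the quotient of
\begin{align*}
\tilde{X}=(x^3+y^3+z^3+u^{3l}=0)\times\bA^2
\end{align*}
by $\bZ/3$ acting with weights $(0,1,2,0;1,1)$. A divisor over the origin which is unramified in $\tilde{X}$ has log discrepancy at least $3$. The substitution $(x,y,z)=u^l(x',y',z')$ gives a non-singular crepant chart. At its fixed point $(x',y',z')=(-1,0,0)$ over the origin, the weights $\frac{1}{3}(1,2,3;1,1)$ on $(y',z',u)$ and $\bA^2$ give log discrepancy $8/3$. Thus every $E$ computing the minimal log discrepancy is ramified. The centre of its extension on the plane with coordinates $(x:y:z)$ is then a fixed point, which is off the cubic curve. The equation forces $x$, $y$ and $z$ to have order at least $l$, whence $\hat{a}_E(X)\ge l$.
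\end{remark}

\appendix
\section{Ultraproducts}\label{sec:appendix}
We fix a non-principal ultrafilter on the index set $\bN$ of a sequence of data. Every object in Sections \ref{sec:lattice} and \ref{sec:cases} is a sequence of objects, one for each index, and the index is suppressed. A statement holds if it holds on a set in the ultrafilter. Sequences of real numbers then form an ordered field ${}^*\bR$ containing $\bR$, whose elements in $\bR$ we call \textit{constants}.

An element $x\in{}^*\bR$ is \textit{bounded} if $|x|$ is less than some constant, and \textit{infinitesimal} if $|x|$ is less than every positive constant. We write $x=O(y)$ if $x/y$ is bounded. A bounded $x$ differs by an infinitesimal from a unique constant $\st x$, its \textit{standard part}. If the sequence $x$ converges, then $\st x$ is its limit.

A bounded rational number with bounded denominator is a constant, and a sequence of sets of bounded cardinality is treated as a finite set. If the terms of a bounded $x$ belong to a set satisfying the ACC, then $x\ge\st x$, because otherwise they would contain a strictly increasing subsequence. A function on a class of data is bounded on that class if and only if it is bounded along every sequence.

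The parameter $\tau$ in $p+\tau z$, when said to be sufficiently small, may depend on the index. In contrast, the index $j$ of a sequence of frames is an ordinary integer, and limits in $j$ are taken in real vector spaces of finite dimension.

\begin{thebibliography}{99}
\bibitem{Al93}
V. Alexeev, Two two-dimensional terminations, Duke Math.\ J. \textbf{69} (1993).
\bibitem{Am06}
F. Ambro, The set of toric minimal log discrepancies, Cent.\ Eur.\ J. Math.\ \textbf{4} (2006).
\bibitem{Am11}
F. Ambro, Basic properties of log canonical centers, in Classification of algebraic varieties, EMS Ser.\ Congr.\ Rep.\ (2011).
\bibitem{B19}
C. Birkar, Anti-pluricanonical systems on Fano varieties, Ann.\ of Math.\ \textbf{190} (2019).
\bibitem{B21}
C. Birkar, Singularities of linear systems and boundedness of Fano varieties, Ann.\ of Math.\ \textbf{193} (2021).
\bibitem{B23}
C. Birkar, Geometry of polarised varieties, Publ.\ Math.\ IH\'ES \textbf{137} (2023).
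\bibitem{BCHM}
C. Birkar, P. Cascini, C. D. Hacon and J. McKernan, Existence of minimal models for varieties of log general type, J. Amer.\ Math.\ Soc.\ \textbf{23} (2010).
\bibitem{BL26}
H. Blum and Y. Liu, Valuative independence for Calabi--Yau varieties, arXiv:2604.27890.
\bibitem{Bo97}
A. Borisov, Minimal discrepancies of toric singularities, Manuscripta Math.\ \textbf{92} (1997).
\bibitem{BFJ14}
S. Boucksom, C. Favre and M. Jonsson, A refinement of Izumi's theorem, in Valuation theory in interaction, EMS Ser.\ Congr.\ Rep.\ (2014).
\bibitem{dFKX}
T. de Fernex, J. Koll\'ar and C. Xu, The dual complex of singularities, Adv.\ Stud.\ Pure Math.\ \textbf{74} (2017).
\bibitem{dFM09}
T. de Fernex and M. Musta\c{t}\u{a}, Limits of log canonical thresholds, Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{42} (2009).
\bibitem{GHKK}
M. Gross, P. Hacking, S. Keel and M. Kontsevich, Canonical bases for cluster algebras, J. Amer.\ Math.\ Soc.\ \textbf{31} (2018).
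\bibitem{HMX13}
C. D. Hacon, J. McKernan and C. Xu, On the birational automorphisms of varieties of general type, Ann.\ of Math.\ \textbf{177} (2013).
\bibitem{HMX14}
C. D. Hacon, J. McKernan and C. Xu, ACC for log canonical thresholds, Ann.\ of Math.\ \textbf{180} (2014).
\bibitem{HLS}
J. Han, J. Liu and V. V. Shokurov, ACC for minimal log discrepancies of exceptional singularities, Peking Math.\ J., arXiv:1903.04338.
\bibitem{HL23}
J. Han and Y. Luo, On boundedness of divisors computing minimal log discrepancies for surfaces, J. Inst.\ Math.\ Jussieu \textbf{22} (2023).
\bibitem{K15}
M. Kawakita, A connectedness theorem over the spectrum of a formal power series ring, Internat.\ J. Math.\ \textbf{26} (2015).
\bibitem{K23}
M. Kawakita, Minimal log discrepancies on smooth threefolds, preprint (2023).
\bibitem{Kl92}
J. Koll\'ar et al., Flips and abundance for algebraic threefolds, Ast\'erisque \textbf{211} (1992).
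\bibitem{Kl13}
J. Koll\'ar, Singularities of the minimal model program, Cambridge Tracts in Math.\ \textbf{200} (2013).
\bibitem{La26}
A. Landi, Minimal log discrepancies are lower semicontinuous and bounded, arXiv:2611.30971.
\bibitem{Mo23}
J. Moraga, Minimal log discrepancies of regularity one, Int.\ Math.\ Res.\ Not.\ (2023).
\bibitem{MN18}
M. Musta\c{t}\u{a} and Y. Nakamura, A boundedness conjecture for minimal log discrepancies on a fixed germ, Contemp.\ Math.\ \textbf{712} (2018).
\bibitem{Sh88}
V. V. Shokurov, Problems about Fano varieties, in Birational geometry of algebraic varieties, open problems, Katata (1988).
\bibitem{Sh04}
V. V. Shokurov, Letters of a bi-rationalist V. Minimal log discrepancies and termination of log flips, Proc.\ Steklov Inst.\ Math.\ \textbf{246} (2004).
\bibitem{X14}
C. Xu, Finiteness of algebraic fundamental groups, Compos.\ Math.\ \textbf{150} (2014).
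\end{thebibliography}

\end{document}
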